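\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\M}{{\overline M}}
\newcommand{\ob}{{\overline\omega}}
\newcommand{\id}{{\rm id}}

\begin{document}
\title{Short proofs for nontautological classes on
moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\setcounter{section}{-1}
\section{Introduction}

Let $\M_{g,n}$ be the moduli stack of stable pointed curves over $\C$.
The {\em tautological rings}
$$R^*(\M_{g,n})\subset A^*(\M_{g,n})$$
form the minimal system of $\Q$-subalgebras of the rational Chow rings
which
\begin{enumerate}
\item[(i)] contains the cotangent line classes $\psi_i$,
\item[(ii)] is preserved by push-forward along the forgetful maps,
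\item[(iii)] is preserved by push-forward along the maps which glue two
markings, either of one curve or of two curves.
\end{enumerate}
We write $RH^*(\M_{g,n})$ for the image in cohomology, and
$R^*(M_{g,n})$ for the image in the Chow ring of the moduli space of
nonsingular curves.

The first explicit algebraic cycles outside these rings were found by
Graber and Pandharipande \cite{GP}. We give short proofs of their four
theorems, and of the criterion behind them, starting from the
definition above.

By a {\em splitting} we mean a gluing map
$$\iota:X_1\times X_2\to\M_{g,n},\qquad X_i=\M_{g_i,n_i+1}.$$
The criterion of \cite{GP} is the following.

\begin{pr}\label{criterion}
Every splitting $\iota$ satisfies
$$\iota^*RH^*(\M_{g,n})\subset RH^*(X_1)\otimes RH^*(X_2).$$
\end{pr}

A proof is given in the Appendix. Since tautological classes have even
degree, the Proposition implies
\begin{equation}\label{test}
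\int_{X_1\times X_2}\iota^*(\gamma)\cup(a\otimes b)=0
\end{equation}
whenever $\gamma$ is tautological and $a$ has odd degree. Each theorem
will be proven by evaluating one integral of this form.

Let $Y\subset\M_{2h}$ be the closure of the locus of nonsingular double
covers of nonsingular curves of genus $h$.

\begin{tm}\label{gbar}
For every $h\geq 2047$,
$$[Y]\notin RH^*(\M_{2h}).$$
\end{tm}

\noindent The statement in \cite{GP} is for sufficiently large odd $h$.
The parity of $h$ plays no role in our argument.

Let $Z\subset\M_{2,20}$ be the closure of the locus of nonsingular
curves with a bielliptic involution exchanging the markings $i$ and
$10+i$ for $1\leq i\leq 10$.

\begin{tm}\label{2bar}
$[Z]\notin RH^*(\M_{2,20})$.
\end{tm}

The class remains nontautological when the boundary is removed.

\begin{tm}\label{2nobar}
$[Z]\notin R^*(M_{2,20})$.
\end{tm}

The last example lies inside the boundary. Let $\Delta$ be the diagonal
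of $\M_{1,12}\times\M_{1,12}$, and let $\iota$ be the splitting of
$\M_{2,22}$ which joins the two twelfth markings.

\begin{tm}\label{diagonal}
$\iota_*[\Delta]\notin RH^*(\M_{2,22})$.
\end{tm}

The plan of restricting a cycle to a diagonal and detecting it with odd
cohomology is due to \cite{GP}. It was developed by van Zelm \cite{vZ}
and by Arena, Canning, Clader, Haburcak, Li, Mok, and Tamborini
\cite{A}; see \cite[Section 6]{L} for a recent account. The simplest
earlier proof of Theorems \ref{2bar} and \ref{2nobar} known to us is
that of \cite[Theorem B]{A}. From it we take the idea of discarding
boundary cycles by means of a holomorphic form of top degree, which
replaces the results of Getzler used in \cite{GP}.

We keep this plan and remove three of its supports.
\begin{enumerate}
\item[(a)] {\em The algebra of boundary strata.} Both \cite{vZ} and
\cite{A} quote Proposition \ref{criterion}. Its proof in \cite{GP}
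determines the fiber product of any two strata, and then finds additive
generators of $R^*$ using the calculus of $\kappa$ classes. We show
instead that the classes obeying the Proposition satisfy (i)--(iii).
No graphs, generators, or multiplicities are needed.
\item[(b)] {\em Admissible covers.} These are used in \cite{GP},
\cite{vZ}, and \cite{A} to intersect the cycles with the boundary. For
$Z$, we need only the injectivity of a splitting. For $Y$, we observe
that any unwanted component is a product, and so contributes nothing to
(\ref{test}).
\item[(c)] {\em Results on the cohomology of $\M_{g,n}$.} None is
quoted. The odd cohomology needed for Theorem \ref{gbar}, taken in
\cite{GP} from Pikaart \cite{P}, is obtained by a short induction from
an explicit 11-form.
\end{enumerate}
Faber and Pandharipande already simplified the proof of Theorem
\ref{diagonal} by boundary intersection theory \cite[Section 5]{FP}.
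Our calculation is of the same kind, and we claim no novelty for it.

We use freely the local deformation theory of stable curves \cite{ACG}
and the basic formulas of intersection theory \cite{F}, \cite{V}.
Cohomology is taken with complex coefficients.

\section{Curves with an involution}

\subsection{Separating nodes}
A splitting $\iota$ is finite and unramified of codimension 1. Its
normal bundle has first Chern class $-\psi'-\psi''$, where $\psi'$ and
$\psi''$ are the cotangent line classes at the attaching points. When
$\iota$ is an embedding, the self-intersection formula gives
\begin{equation}\label{self}
\iota^*\iota_*(\beta)=-(\psi'+\psi'')\cup\beta
\end{equation}
for all $\beta\in H^*(X_1\times X_2)$.

A separating node cuts a curve into two sides. The {\em type} of a side
is its genus together with its set of markings. The type of the node is
the unordered pair of the types of its sides.

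\begin{lm}\label{node}
Let $\iota$ be one of the splittings
\begin{align}
\M_{h,m+1}\times\M_{h,m+1}&\to\M_{2h,2m},
 && h\geq1,\ m\geq0,\label{sym}\\
\M_{g,n+1}\times\M_{r,1}&\to\M_{g+r,n},
 && r>g\geq1,\ n\geq1.\label{tail}
\end{align}
On a curve in the image of $\iota$, the attaching node is the only node
of its type. Except in case {\rm(\ref{sym})} with $m=0$, the map
$\iota$ is an embedding.
\end{lm}

\begin{proof}
Two separating nodes cut a stable curve into a chain of subcurves
$A,B,C$. By stability, $B$ has positive genus or a marking, so $A$ and
$A\cup B$ have different types. If the two nodes have the same type,
then $A$ must have the type of $C$. In particular, $A$ and $C$ are
unmarked. In case (\ref{sym}), we find $m=0$ and $g(A)=g(C)=h$, so $B$
is unmarked of genus 0. In case (\ref{tail}), we find
$g(A)+g(C)=2r>g+r$. Both are impossible.

If the two sides have different types, every isomorphism between glued
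curves must therefore respect each side. The finite unramified map
$\iota$ is then an embedding.
\end{proof}

\subsection{Restriction to the boundary}
For $h\geq 1$ and $m\geq 0$, consider nonsingular $2m$-pointed curves of
genus $2h$ with an involution which has quotient of genus $h$ and
permutes the markings by
$$\sigma=(1,m+1)(2,m+2)\cdots(m,2m).$$
Let $W_{h,m}\subset\M_{2h,2m}$ be the closure of their locus. Thus
$Y=W_{h,0}$ and $Z=W_{1,10}$.

By the Riemann--Hurwitz formula, the condition on the quotient says
that the involution has exactly two fixed points. Such double covers,
with ordered branch points, form a finite unramified cover of
$M_{h,m+2}$. As a curve of genus $2h$ has finitely many involutions,
$W_{h,m}$ has pure dimension $3h-1+m$.

Let $X=\M_{h,m+1}$, and let $\Delta\subset X\times X$ be the diagonal.
Let $\iota$ be the splitting (\ref{sym}) which joins the last markings
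and adds $m$ to the other labels of the second curve.

\begin{lm}\label{pullback}
The class $\iota^*[W_{h,m}]$ is the sum of a positive multiple of
$[\Delta]$ and a linear combination of classes $[V_1\times V_2]$, where
$V_1,V_2\subset X$ are subvarieties.
\end{lm}

\begin{proof}
No component of $W=W_{h,m}$ lies in the boundary. Hence
$\iota^{-1}(W)$ has pure dimension $3h-2+m=\dim\Delta$, and
$\iota^*[W]$ is a sum of its components with positive coefficients.

Take two copies of a nonsingular curve $C\in X$, and let $z$ and $w$ be
the two copies of a local coordinate centered at the last marking.
Smooth the node of $\iota(C,C)$ by the equation $zw=t$. Exchanging the
copies defines an involution of the smoothed curve. It acts on the
markings by $\sigma$, and its only fixed points are $z=w=\pm\sqrt t$.
Letting $t\to0$, we find $\iota(C,C)\in W$. So $\Delta$ is a component
of $\iota^{-1}(W)$.

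Suppose $m>0$. Relabeling by $\sigma$ fixes every point of $W$ and
carries $\iota(C_1,C_2)$ to $\iota(C_2,C_1)$. Since $\iota$ is
injective by Lemma \ref{node}, we conclude $\iota^{-1}(W)=\Delta$.

Suppose $m=0$. Let $I_{g,n}$ be the stack of pairs $(C,\rho)$, where
$C\in\M_{g,n}$ and $\rho$ is an automorphism with $\rho^2=1$. It is
finite over $\M_{g,n}$. It is also nonsingular, being locally the fixed
locus of $\rho$ on the base of the universal deformation of $C$. Its
connected components are therefore irreducible, and $W$ is the image of
a union $I'$ of connected components of $I_{2h,0}$.

Let $(\iota(C_1,C_2),\rho)\in I'$. By Lemma \ref{node}, $\rho$ fixes
the attaching node. If $\rho$ exchanges the sides, then
$(C_1,C_2)\in\Delta$. Otherwise, the pair is in the image of the gluing
map
$$I_{h,1}\times I_{h,1}\to I_{2h,0}.$$
The preimage of $I'$ under this map is open and closed, so it is a
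finite union of products of connected components of $I_{h,1}$. Their
images in $X\times X$ are products $V_1\times V_2$ contained in
$\iota^{-1}(W)$. These products and $\Delta$ cover $\iota^{-1}(W)$, so
every component other than $\Delta$ is a product.
\end{proof}

\section{Proof of Theorems \ref{gbar} and \ref{2bar}}

\subsection{Odd cohomology}
All our odd classes come from one classical form, described for example
in \cite[Section 2.3]{FP}.

\begin{lm}\label{form}
There is a holomorphic $11$-form $\omega$ on $\M_{1,11}$ with
$$\int_{\M_{1,11}}\omega\wedge\ob\neq0.$$
\end{lm}

\begin{proof}
The space $M_{1,11}$ is open in the quotient of
$\mathbb H\times\C^{10}$ by $(\ZZ^2)^{10}\rtimes SL_2(\ZZ)$. The point
$(\tau,z_1,\ldots,z_{10})$ corresponds to the curve
$\C/(\ZZ+\tau\ZZ)$ marked at $z_1,\ldots,z_{10},0$. Let $\eta^{24}$ be
the cusp form of weight 12, and set
$$\omega=\eta(\tau)^{24}\,d\tau\wedge dz_1\wedge\cdots\wedge dz_{10}.$$
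An element of $SL_2(\ZZ)$ with bottom row $(c,d)$ multiplies
$\eta^{24}$ by $(c\tau+d)^{12}$, multiplies $d\tau$ by
$(c\tau+d)^{-2}$, and multiplies each $dz_i$ by $(c\tau+d)^{-1}$ modulo
$d\tau$. Lattice translations fix $dz_i$ modulo $d\tau$. Hence $\omega$
descends to $M_{1,11}$.

Write $\tau=x+iy$. Up to a nonzero constant, $\int\omega\wedge\ob$ is
the integral of $|\eta^{24}|^2y^{10}\,dx\,dy$ over a fundamental domain
of $SL_2(\ZZ)$. This integral is positive, and it is finite because
$\eta^{24}$ decays exponentially in $y$. A square integrable
holomorphic form of top degree extends holomorphically across a
divisor, so $\omega$ extends to $\M_{1,11}$.
\end{proof}

Since $\dim\M_{1,11}=11$, the form $\omega$ is closed. By the Lemma,
its class in $H^{11}(\M_{1,11})$ is nonzero.

The idea of moving this class to higher genus through the boundary goes
back to Pikaart \cite{P}. We attach one tail at a time, each so large
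that formula (\ref{self}) applies. A similar test, with an elliptic
tail, is used in \cite[Section 2]{C}.

\begin{lm}\label{odd}
$H^{31}(\M_{h,1})\neq0$ for all $h\geq2047$.
\end{lm}

\begin{proof}
Let $\iota$ be the splitting (\ref{tail}), and let
$a\in H^k(\M_{g,n+1})$ be nonzero. By Lemma \ref{node} and
(\ref{self}),
$$\iota^*\iota_*(a\otimes1)=-(\psi'\cup a)\otimes1-a\otimes\psi''.$$
The two terms lie in different K\"unneth summands. The second is
nonzero, as $\psi''$ has degree $2r-2>0$ on the fibers of
$\M_{r,1}\to\M_r$. Hence $H^{k+2}(\M_{g',n})\neq0$ for every
$g'\geq2g+1$. Start from $\omega$ and apply this step ten times,
through the spaces
$$\M_{1,11},\ \M_{3,10},\ \M_{7,9},\ \ldots,\ \M_{1023,2},\ \M_{h,1}.$$
The degree rises from 11 to 31.
\end{proof}

\subsection{The integral}
Let $a,b$ be classes of odd degree on $X=\M_{h,m+1}$. The integral of
$a\otimes b$ over a product of subvarieties $V_1\times V_2$ vanishes,
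since $V_1$ has even real dimension. Lemma \ref{pullback} therefore
gives
\begin{equation}\label{main}
\int_{X\times X}\iota^*[W_{h,m}]\cup(a\otimes b)=c\int_Xa\cup b,
\qquad c>0.
\end{equation}
If $a\neq0$, Poincar\'e duality provides a class $b$ for which the
right side is nonzero. Comparing with (\ref{test}), we see that
$[W_{h,m}]\notin RH^*(\M_{2h,2m})$ whenever $\M_{h,m+1}$ has odd
cohomology. Theorem \ref{gbar} now follows from Lemma \ref{odd}, and
Theorem \ref{2bar} from Lemma \ref{form}. \qed

\medskip
The bound 2047 reflects only the brevity of Lemma \ref{odd}. Canning,
Larson, Payne, and Willwacher prove $H^{2h+13}(\M_{h,1})\neq0$ for
$h\geq16$ \cite[Theorem 1.5]{CLPW}. With their result in place of the
Lemma, Theorem \ref{gbar} holds for every $h\geq16$.

\section{Proof of Theorem \ref{2nobar}}

Let $X=\M_{1,11}$, and let $\iota:X\times X\to\M_{2,20}$ be the
embedding (\ref{sym}). Define a linear function on $A^*(\M_{2,20})$ by
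$$\lambda(\gamma)=
\int_{X\times X}\iota^*(\gamma)\cup(\omega\otimes\ob).$$
By (\ref{test}), $\lambda$ vanishes on tautological classes. By
(\ref{main}) and Lemma \ref{form}, $\lambda([Z])\neq0$. The kernel of
the restriction to $A^*(M_{2,20})$ is spanned by the classes of
irreducible subvarieties $V$ of the boundary. So it suffices to show
$\lambda([V])=0$ for every such $V$.

Suppose $V$ lies in the image of $\iota$. By (\ref{self}), the class
$\iota^*[V]$ is divisible by $\psi'+\psi''$. The products
$\psi'\cup\omega$ and $\psi''\cup\ob$ are represented by forms of types
$(12,1)$ and $(1,12)$ on $X$. Both vanish because $\dim X=11$, and so
$\lambda([V])=0$.

Otherwise $V$ lies in a different boundary divisor. A glued curve in
$V$ then has a node besides the attaching node, so $\iota^*[V]$ is
represented by a cycle supported on
$$(\partial X\times X)\cup(X\times\partial X).$$
Each component of this cycle has image of dimension at most 10 in one
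of the two factors. The form $\omega\otimes\ob$ restricts to zero on
such a component, and again $\lambda([V])=0$. \qed

\section{Proof of Theorem \ref{diagonal}}

Let $\pi:\M_{1,12}\to\M_{1,11}$ forget the attaching point. The class
$\psi_{12}$ has degree 11 on the fibers of $\pi$. By Lemma \ref{node}
and (\ref{self}),
\begin{align*}
\int_{\M_{1,12}\times\M_{1,12}}
\iota^*\iota_*[\Delta]\cup(\pi^*\omega\otimes\pi^*\ob)
&=-2\int_{\M_{1,12}}\psi_{12}\cup\pi^*(\omega\wedge\ob)\\
&=-22\int_{\M_{1,11}}\omega\wedge\ob.
\end{align*}
The result is nonzero by Lemma \ref{form}. By (\ref{test}), the class
$\iota_*[\Delta]$ is not in $RH^*(\M_{2,22})$. \qed

\appendix
\section{Proof of Proposition \ref{criterion}}

Call a Chow class on a product of moduli spaces {\em decomposable} if
it is a sum of exterior products of tautological classes. Let
$$T(\M_{g,n})\subset R^*(\M_{g,n})$$
consist of the classes with decomposable pull-back under every
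splitting. It is a subalgebra containing the classes $\psi_i$. If the
system $T$ satisfies (ii) and (iii), then $T=R^*$ by minimality, and
the Proposition follows.

Let $f:N\to\M_{g,n}$ be a forgetful or gluing map, and let
$\gamma\in T(N)$. If $N=N_1\times N_2$, we take
$\gamma=\gamma_1\otimes\gamma_2$ with $\gamma_i\in T(N_i)$. Given a
splitting $\iota$, we must show that $\iota^*f_*(\gamma)$ is
decomposable. Form the fiber square
$$
\begin{CD}
F @>{q}>> N\\
@V{p}VV @VV{f}V\\
X_1\times X_2 @>{\iota}>> \M_{g,n}.
\end{CD}
$$
The refined pull-back $\iota^!$ commutes with proper push-forward
\cite[Theorem 6.2]{F}, \cite{V}, so
\begin{equation}\label{refined}
\iota^*f_*(\gamma)=p_*\big(q^*\gamma\cap\iota^![N]\big),
\qquad \iota^![N]\in A_{\dim N-1}(F).
\end{equation}

A point of $F$ is a glued curve $C_1\cup C_2$ with a distinguished
point $x$. If $f$ is forgetful, $N$ is the universal curve and $x$ is
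arbitrary. If $f$ is a gluing map, $x$ is a node of the kind created by
$f$, with its two branches labeled. There are two cases.

\medskip
\noindent{\em Case 1: $f$ is a gluing map and $x$ is the attaching
node.} This happens only if $f=\iota$ up to the order of the factors.
The locus consists of one or two sections of the finite unramified map
$p$, so it is open and closed in $F$. Each section is mapped
isomorphically to $N$ by $q$. By the excess intersection formula
\cite[Theorem 6.3]{F}, its contribution to (\ref{refined}) is
$-\psi'-\psi''$ times $\gamma_1\otimes\gamma_2$ or
$\gamma_2\otimes\gamma_1$. This class is decomposable.

\medskip
\noindent{\em Case 2: the rest of $F$.} Here $x$ is a point of $C_1$ or
$C_2$, and is a node of that curve if $f$ is a gluing map. By symmetry,
we consider only $C_1$. The pairs $(C_1,x)$ are parameterized by the
sources of finitely many maps $f':N'\to X_1$, which are forgetful or
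gluing maps according as $f$ is. We obtain finite maps
$N'\times X_2\to F$, and
$$\dim(N'\times X_2)=\dim N-1.$$
On this part of $F$, the class $\iota^![N]$ thus has top dimension. It
is a rational combination of the images of the classes
$[N'\times X_2]$ and of their analogues for $C_2$.

The map $N'\times X_2\to X_1\times X_2$ induced by $p$ is
$f'\times\id$. The map $\iota':N'\times X_2\to N$ induced by $q$
attaches $C_2$. So $\iota'$ is a splitting of $N$ or, when $N$ is a
product, a splitting of one factor times the identity of the other. The
contribution to (\ref{refined}) is a multiple of
$$(f'\times\id)_*\,\iota'^*(\gamma).$$
Now $\iota'^*(\gamma)$ is decomposable by the definition of $T$, and
$(f'\times\id)_*$ preserves decomposable classes by properties (ii) and
(iii) of $R^*$.

\medskip
Every contribution to (\ref{refined}) is decomposable, so
$f_*(\gamma)\in T(\M_{g,n})$. \qed

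\end{document}
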